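\documentclass[11pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prb}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ope}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dB}{\,\overleftarrow{dB}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Continuity at the terminal time for singular backward\\ doubly stochastic equations and SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{Abstract.} We consider backward doubly stochastic differential equations (BDSDEs) whose generator behaves like $-y|y|^q$, $q>0$, with an arbitrary terminal value $\xi\in[0,+\infty]$. The limit of the minimal supersolution at the terminal time is always either $\xi$ or $+\infty$. We give an explicit condition on $\xi$ which is sufficient for the limit to be $\xi$. It is also necessary when the noise coefficient does not depend on $z$, and in particular for ordinary Brownian BSDEs. It yields continuity for Markovian and path-dependent data, for every $q$ and without ellipticity. For the associated SPDE we prove that the terminal condition is attained almost surely: always in the weak sense, and pointwise if the noise coefficient is H\"older continuous in space. Without any regularity in space, the pointwise statement is false.}

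\medskip
{\small \textit{Keywords:} backward doubly stochastic differential equations, stochastic partial differential equations, singular terminal data, continuity problem.}

\section*{Introduction}

Given two independent Brownian motions $W$ and $B$, Pardoux and Peng \cite{PP} studied the equation
\begin{equation}\label{bdsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds+\int_t^T g(s,Y_s,Z_s)\dB_s-\int_t^T Z_s\,dW_s,
\end{equation}
in which the integral against $B$ is a backward It\^o integral. For Markovian data it represents the solution of a semilinear SPDE, in the classical sense \cite{PP} or in the Sobolev sense \cite{BM}. When $f(y)=-y|y|^q$, the absorption is strong enough to allow $\xi=+\infty$ with positive probability. The SPDE is then
\begin{equation}\label{spde}
u(t,x)=h(x)+\int_t^T\big(\ope u-u|u|^q\big)(s,x)\,ds+\int_t^T g\big(s,x,u,\sigma^*\nabla u\big)\dB_s,
\end{equation}
with $\ope=\frac12\mathrm{Trace}(\sigma\sigma^*D^2)+b\cdot\nabla$ and $h$ taking values in $[0,+\infty]$.

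For $g=0$, Popier \cite{P06} obtained a minimal supersolution by truncating $\xi$. It satisfies $\lim_{t\to T}Y_t\ge\xi$, and the \emph{continuity problem} asks when equality holds. Matoussi, Piozin and Popier \cite{MPP} carried this theory over to \eqref{bdsde} and \eqref{spde}, assuming $g(t,y,0)=0$. They prove equality for $\xi=h(X_T)$, where $X$ is a diffusion and $h$ has a closed singular set and is locally integrable outside it. They need either $q>2$, or uniform ellipticity together with boundedness and regularity assumptions. For the SPDE they obtain the limit at $T$ in expectation against test functions, and they leave the almost sure continuity of $u$ open.

Later work on the continuity problem concerns $g=0$ and particular classes of terminal values:
\begin{itemize}
\item Markovian data with more general generators or filtrations \cite{P16,CDP1}; with jumps, continuity can fail \cite{CDP2};
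\item smooth functionals of the path \cite{MP};
\item the values $\infty\cdot\ind_{\tau\le T}$ and $\infty\cdot\ind_{\tau>T}$ for a stopping time $\tau$ \cite{SKP,APS,SPS}.
\end{itemize}
Samuel, Popier and Sezer \cite[Section 1]{SPS} point out that the problem for $\xi=\infty\cdot\ind_A$, with a general event $A$, is open even for a one-dimensional Brownian motion.

We solve the continuity problem for every $\xi$ when $g$ does not depend on $z$, which includes that case. The criterion remains sufficient for every $g$. It implies the continuity theorem of \cite{MPP} for all $q>0$, with neither ellipticity nor the condition $g(t,y,0)=0$. We also answer the question of \cite{MPP} on almost sure continuity of $u$.

Several ingredients come from earlier work. The weights $\eta$ used below are the trading positions of the control problem attached to singular BSDEs in \cite{AJK,KP}. The transformation $y\mapsto y^{-q}$ is used in \cite{P06,MPP,P16} to show that a limit exists. Terminal values of adapted absolutely continuous processes are studied in \cite{BSV,BZ}, and Lemma \ref{lem:trace} is an $L^p$ statement of the same kind. The test functions in Section \ref{sec:weak} are those of \cite{BP,MV}. Finally, our alternative between $\xi$ and $+\infty$ is a non-Markovian counterpart of the splitting of the initial trace of $\partial_tu-\Delta u+u^{1+q}=0$ into a regular and a singular part \cite{MV,GV}. That theory already indicates that the singular part can be larger than $\{\xi=+\infty\}$.

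Section \ref{sec:main} states the results and Section \ref{sec:est} contains two estimates. The minimal supersolution and its limit are studied in Section \ref{sec:min}, the criterion in Section \ref{sec:cont}, and the SPDE in Section \ref{sec:spde}.

\section{Setting and main results}\label{sec:main}

We work on the product of the Wiener spaces of $W\in\R^d$ and $B\in\R^m$. Let $\cF^W_t$ be generated by $W$ up to time $t$, and $\cF^B_{t,s}$ by the increments of $B$ on $[t,s]$. Both are completed, and $\cF_t=\cF^W_t\vee\cF^B_{t,T}$. We write $\jb{y}=(1+|y|^2)^{1/2}$ and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The space $\cE^r(t,s)$ consists of the pairs $(Y,Z)$ which are $\cF_\tau$-measurable at each time $\tau$, with $Y$ continuous and
$$\|(Y,Z)\|_{\cE^r}=\Big\|\sup_{[t,s]}|Y|\Big\|_r+\Big\|\Big(\int_t^s|Z_\tau|^2d\tau\Big)^{1/2}\Big\|_r<\infty .$$
Put $\cE(t,s)=\bigcap_{r\ge2}\cE^r(t,s)$.

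The coefficients $f\in\R$ and $g\in\R^m$ are jointly measurable, and $\cF_t$-measurable at time $t$. Throughout, the following \textbf{Assumptions (A)} hold for some $q>0$, $K\ge1$ and $0\le\eps<1$.
\begin{itemize}
\item[(A1)] $f$ is continuous in $y$, is $K$-Lipschitz in $z$, and $(y-y')(f(t,y,z)-f(t,y',z))\le K|y-y'|^2$.
\item[(A2)] $|f(t,y,z)-f(t,0,z)|\le K(1+|y|^{1+q})$ and $yf(t,y,0)\le K-K^{-1}|y|^{2+q}$.
\item[(A3)] $|g(t,y,z)-g(t,y',z')|^2\le K|y-y'|^2+\eps|z-z'|^2$.
\item[(A4)] $|f(t,0,0)|+|g(t,0,0)|\le K$.
\end{itemize}
The singular equation of \cite{MPP} is the case $f=-y|y|^q$, $g(t,y,0)=0$. We set
$$p=1+1/q,\qquad \eps_1=(1+\eps)/2,\qquad t_j=T(1-2^{-j}).$$

If the terminal value has moments of all orders, \eqref{bdsde} has a unique solution in $\cE(0,T)$ by \cite[Theorem 1]{MPP}. From now on $\xi$ is any $\cF^W_T$-measurable variable with values in $[0,+\infty]$. For $n\ge0$, $(Y^n,Z^n)$ denotes the solution with terminal value $\xi\wedge n$.

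\begin{defin}
A supersolution is a pair $(Y,Z)$ which belongs to $\cE^2(0,s)$ and satisfies the dynamics of \eqref{bdsde} on $[0,s]$ for every $s<T$, with $\sup_{t<T}Y_t^-\in L^2$ and $\liminf_{t\to T}Y_t\ge\xi$ a.s. It is a solution if $\lim_{t\to T}Y_t=\xi$ a.s.
\end{defin}

\begin{thm}\label{thm:limit}
The pairs $(Y^n,Z^n)$ converge in $\cE^r(0,s)$, for all $r\ge2$ and $s<T$, to the minimal supersolution $(Y,Z)$. The limit $Y_{T-}=\lim_{t\to T}Y_t$ exists a.s., is $\cF^W_T$-measurable, and
$$Y_{T-}\in\{\xi,+\infty\}\quad\text{a.s.}$$
\end{thm}

It remains to locate the event $\{Y_{T-}<\infty\}$. We use the convention $0\cdot\infty=0$.

\begin{defin}
For an $\cF^W_T$-measurable variable $\zeta$ with values in $[0,1]$, let
$$[\zeta]_q=\int_0^T\frac{\E\big|\zeta-\E[\zeta|\cF^W_t]\big|^p}{(T-t)^p}\,dt .$$
The regular event $\cR_q(\xi)$ is the essential union of the events $\{\zeta>0\}$, over all such $\zeta$ with $[\zeta]_q<\infty$ and $\E[\xi\zeta^p]<\infty$.
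\end{defin}

This event is contained in $\{\xi<\infty\}$ and depends only on $\xi$ and $q$.

\begin{thm}\label{thm:criterion}
Almost surely, $Y_{T-}=\xi$ on $\cR_q(\xi)$. If $g$ does not depend on $z$, then $Y_{T-}=+\infty$ a.s.\ outside $\cR_q(\xi)$. In that case the following are equivalent:
\begin{enumerate}
\item equation \eqref{bdsde} has a solution;
\item the minimal supersolution is a solution;
\item $\{\xi<\infty\}=\cR_q(\xi)$ up to a null set.
\end{enumerate}
\end{thm}

In particular, condition 3 is necessary and sufficient for continuity to hold for all coefficients satisfying (A) with the given $q$. The next result shows that this condition can fail, and that the restriction on $g$ in the converse cannot be removed.

\begin{prop}\label{prop:noise}
Let $d=m=1$, $f=-y|y|^q$ and $0<\beta<1$. There is an event $A$ with $0<\prb(A)<1$ such that, for $\xi=\infty\cdot\ind_A$:
\begin{itemize}
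\item if $g=0$, then $Y_{T-}=+\infty$ a.s., so that there is no solution;
\item if $g=\beta z$, then $Y_{T-}=\xi$ a.s.
\end{itemize}
\end{prop}

Thus, for a fixed $g$ depending on $z$, the event $\{Y_{T-}<\infty\}$ is not determined by $\xi$ and $q$. We do not describe it exactly in that case.

The criterion is easy to check for functionals of a forward process. Let $X$ be a continuous $\cF^W$-adapted process in $\R^d$. Suppose that for some $\alpha>0$ and all $r\ge2$,
\begin{equation}\label{holderX}
\Big\|\sup_{t\le\tau\le s}|X_\tau-X_t|\Big\|_r\le C_r(s-t)^\alpha,\qquad 0\le t\le s\le T.
\end{equation}
Any diffusion whose coefficients are Lipschitz with linear growth satisfies this with $\alpha=1/2$.

\begin{thm}\label{thm:paths}
Let $U$ be an open subset of $C([0,T];\R^d)$ with $\E[\xi\ind_{X\in U}]<\infty$. Then $\{X\in U\}\subset\cR_q(\xi)$ a.s. Consequently, for every $q>0$, we have $Y_{T-}=\xi$ a.s.\ in each of the following cases:
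\begin{enumerate}
\item $\xi=h(X_T)$, where $\{h=+\infty\}$ is closed and $\E[\xi\ind_{X_T\in\mathcal K}]<\infty$ for every compact $\mathcal K\subset\{h<\infty\}$;
\item $\xi=\Phi(X)$, with $\Phi:C([0,T];\R^d)\to[0,+\infty]$ continuous;
\item $\xi=\infty\cdot\ind_{\tau\le T}$, where $\tau$ is the exit time of $X$ from an open set.
\end{enumerate}
\end{thm}

Case 1 is \cite[Theorem 3]{MPP} with only its basic hypotheses (H1) and (H2) on $\xi$. Case 3 is treated in \cite{SKP,APS,SPS} for $g=0$ under lower bounds on $q$.

For the SPDE we take $f=-y|y|^q$ and, as in \cite{MPP}, $b\in C^2_b$ and $\sigma\in C^3_b$. The matrix $\sigma$ may be degenerate. The function $g(t,x,y,z)$ is deterministic and Borel, and satisfies (A3) and (A4) uniformly in $x$. The function $h:\R^d\to[0,+\infty]$ is Borel. Let $X^{t,x}$ be the diffusion with generator $\ope$ started from $x$ at time $t$. Let $Y^{t,x}$ be the minimal supersolution for the data $h(X^{t,x}_T)$ and $g(s,X^{t,x}_s,y,z)$, and put $u(t,x)=Y^{t,x}_t$.

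We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^d)$, and $\cO$ for the largest open set on which $h$ is locally integrable. The lower and upper semicontinuous envelopes of $h$ are $h_*$ and $h^*$.

\begin{thm}\label{thm:spde}
For every $q>0$ the following hold.
\begin{enumerate}
\item The field $u$ is a weak solution of \eqref{spde} on $[0,s]$ for every $s<T$.
\item Let $\phi\in C_c^\infty(\R^d)$ be either supported in $\cO$, or non negative with $(h,\phi)=+\infty$. The continuous version of $t\mapsto(u(t),\phi)$ tends a.s.\ to $(h,\phi)$ as $t\to T$.
\item Assume also that for some $\gamma\in(0,1]$,
\begin{equation}\label{holderg}
|g(t,x,y,z)-g(t,x',y,z)|\le K|x-x'|^\gamma(1+|y|+|z|).
\end{equation}
Then $u$ has a modification such that a.s., for all $x_0\in\R^d$,
$$h_*(x_0)\le\liminf_{(t,x)\to(T,x_0)}u(t,x)\le\limsup_{(t,x)\to(T,x_0)}u(t,x)\le h^*(x_0).$$
In particular, $u(t,x)\to h(x_0)$ at every point $x_0$ where $h:\R^d\to[0,+\infty]$ is continuous.
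\end{enumerate}
\end{thm}

Condition \eqref{holderg} is weaker than the Lipschitz condition (A6) of \cite{MPP}. It cannot simply be dropped.

\begin{prop}\label{prop:rough}
For every $q>0$ there are data as above, with $g(t,x,y,0)=0$, $h$ continuous and $h(0)=0$, such that every modification of $u$ satisfies $\limsup_{(t,x)\to(T,0)}u(t,x)\ge1$ a.s.
\end{prop}

The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Estimates for monotone BDSDEs}\label{sec:est}

We use It\^o's formula in the form of \cite[Lemma 1.3]{PP}. If $dS=a\,dt+H\,dW-G\dB$, all these processes being $\cF_t$-measurable at time $t$, and if $F$ is of class $C^2$, then
$$dF(S)=\nabla F(S)\,dS+\tfrac12\mathrm{Trace}\big(D^2F(S)(HH^*-GG^*)\big)\,dt .$$
The first lemma is a standard estimate.

\begin{lem}\label{lem:apriori}
Let $r\ge2$ and $(D,H)\in\cE^r(t,s)$, with $dD=-a\,d\tau+H\,dW-G\dB$ and $G$ square integrable. Suppose that for some process $\nu\ge0$ we have, on $\{D>0\}$,
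$$\mathrm{sgn}(D)\,a\le K_1(|D|+|H|)+\nu,\qquad |G|^2\le\eps_1|H|^2+K_1D^2+\nu^2 .$$
Then, with $C=C(r,K_1,\eps_1,T)$,
$$\|(D^+,H\ind_{D>0})\|_{\cE^r}\le C\|D_s^+\|_r+C\Big\|\Big(\int_t^s\nu^2d\tau\Big)^{1/2}\Big\|_r .$$
If the hypotheses hold everywhere, the same bound holds for $(D,H)$, with $|D_s|$ in place of $D_s^+$.
\end{lem}

\begin{proof}
Put $S=\sup D^+$, $I=\int_t^s\nu^2$ and $Q=(D^+)^{r-2}\ind_{D>0}(|H|^2+|G|^2)$. Apply It\^o's formula to $(D^+)^r$, after smoothing if $r=2$. Since $\eps_1<1$, Young's inequality gives
\begin{equation}\label{itor}
(D_\tau^+)^r+c\int_\tau^sQ\le(D_s^+)^r+C\int_\tau^s(D^+)^r+CS^{r-2}I+M_\tau .
\end{equation}
Here $M$ is the sum of a forward and a backward integral, each with bracket at most $CS^r\int Q$. Let $J=\E[(D_s^+)^r+S^{r-2}I]$. Taking expectations and using Gronwall's lemma, we get $\sup_\tau\E(D_\tau^+)^r+\E\int Q\le CJ$. The Burkholder--Davis--Gundy (BDG) inequality gives $\E\sup|M|\le\frac12\E S^r+CJ$. Hence $\E S^r\le CJ$, and Young's inequality yields the bound on $S$.

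Next take \eqref{itor} with exponent $2$ and raise it to the power $r/2$. For $P=\int\ind_{D>0}(|H|^2+|G|^2)$, BDG gives $\E P^{r/2}\le C\,\E[S^r+I^{r/2}+S^{r/2}P^{r/4}]$. This bounds $H\ind_{D>0}$. For the last assertion use $|D|^r$ instead.
\end{proof}

For the difference of two solutions we may take $\nu=0$, which gives stability and comparison. Comparison is also \emph{local}: if $Y_s\le Y'_s$ on an event $E\in\cF^B_{s,T}$, then $Y\le Y'$ on $E$ up to time $s$. Indeed $\ind_E$ is $\cF_\tau$-measurable for $\tau\le s$, so the lemma applies to $\ind_E(Y-Y')$.

\begin{lem}\label{lem:weight}
Let $r\ge1$ and $\pi=1+r/q$. Let $(Y,Z)\in\cE(t,s)$ satisfy the dynamics of \eqref{bdsde}. Let $\eta$ be an $\cF^W$-adapted absolutely continuous process with values in $[0,1]$ and $\E\int_t^s|\dot\eta|^\pi<\infty$. Then
\begin{equation}\label{weight}
\E\big[\eta_t^\pi\jb{Y_t}^r\,\big|\,\cF^W_t\big]\le C\,\E\Big[\eta_s^\pi\jb{Y_s}^r+\int_t^s(1+|\dot\eta_\tau|^\pi)\,d\tau\,\Big|\,\cF^W_t\Big],
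\end{equation}
where $C$ depends only on $r,q,K,\eps$. In particular, whatever the value of $Y_s$,
\begin{equation}\label{flat}
\|Y_t\|_r\le C_r(s-t)^{-1/q}.
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\vartheta<q\wedge1$. Let $F(y)=\jb y^r$ if $r>1$, and $F(y)=2\jb y-\jb y^{1-\vartheta}$ if $r=1$. In both cases
$$F\asymp\jb y^r,\qquad F'(y)/y\asymp\jb y^{r-2},\qquad c\jb y^{r-2-\vartheta}\le F''\le C\jb y^{r-2}.$$
By (A3) and (A4), $|g|^2\le\eps_1|z|^2+C\jb y^2$. So the drift of $F(Y)$ is at least
$$-F'f(\tau,Y,0)-K|F'||Z|+\tfrac{1-\eps_1}2F''|Z|^2-C\jb Y^r
\ \ge\ c\jb Y^{r+q}-C\jb Y^{r+\vartheta},$$
where we used (A2) and $F'^2/F''\le C\jb y^{r+\vartheta}$. The right side is at least $c_0\jb Y^{r+q}-C$ for some $c_0>0$. Young's inequality with exponents $(r+q)/r$ and $\pi$ gives
$$\pi\eta^{\pi-1}|\dot\eta|F(Y)\le c_0\eta^\pi\jb Y^{r+q}+C|\dot\eta|^\pi .$$
Hence the drift of $\eta^\pi F(Y)$ is at least $-C(1+|\dot\eta|^\pi)$. Both stochastic integrals over $[t,s]$ are centred given $\cF^W_t$, because an $\cF^W_t$-measurable indicator can be moved inside them. This proves \eqref{weight}. For \eqref{flat}, take $\eta_\tau=(s-\tau)/(s-t)$.
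\end{proof}

\section{The minimal supersolution and its limit}\label{sec:min}

This section proves Theorem \ref{thm:limit}.

\subsection{Construction and minimality}

By comparison $Y^n$ increases with $n$. By \eqref{flat}, $Y^n_s$ converges in every $L^r$ when $s<T$. Lemma \ref{lem:apriori} then shows that $(Y^n,Z^n)$ is Cauchy in $\cE^r(0,s)$. The limit $(Y,Z)$ satisfies the dynamics on $[0,T)$. Since $Y\ge Y^n$ for all $n\ge0$, it is a supersolution.

If $\widetilde Y$ is another supersolution, Lemma \ref{lem:apriori} gives $\|(Y^n_t-\widetilde Y_t)^+\|_2\le C\|(Y^n_s-\widetilde Y_s)^+\|_2$ for $t\le s<T$. The right side tends to $0$ as $s\to T$, by dominated convergence. Hence $Y\le\widetilde Y$.

\subsection{Existence of the limit}

For $n\le\infty$, with $(Y^\infty,Z^\infty)=(Y,Z)$, put $D^n=Y^n-Y^0\ge0$ and $H^n=Z^n-Z^0$. The index $\infty$ will be omitted. On $[0,T)$ we have $dD^n=-a^ndt+H^ndW-G^n\dB$, where
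\begin{equation}\label{aG}
|a^n|\le C\Gamma(1+D^n)^{1+q}+K|H^n|,\qquad |G^n|^2\le K(D^n)^2+\eps|H^n|^2,\qquad\Gamma=\jb{Y^0}^{1+q}.
\end{equation}
Since $Y^0_T=0$, \eqref{weight} with $\eta=1$ and $r=1+q$ gives
\begin{equation}\label{Gamma}
\E[\Gamma_t|\cF^W_t]\le C .
\end{equation}

For $y\ge0$ define
$$\ell(y)=1+\int_0^y\big(1+(1+v)^{-q}\big)dv,\qquad F=\ell^{-q}.$$
Then $1+y\le\ell\le2(1+y)$, $|F'|\asymp(1+y)^{-1-q}$, and
$$F''=p\,\frac{F'^2}F+q^2\ell^{-1-q}(1+y)^{-1-q}\ge\Big(\frac pF+c\Big)F'^2,\qquad F''\asymp\frac{F'^2}{F}\asymp(1+y)^{-2-q}.$$
The process $V^n=F(D^n)$ takes values in $(0,1]$ and satisfies
\begin{equation}\label{dV}
dV^n=\alpha^ndt+\Lambda^ndW-F'(D^n)G^n\dB,
\end{equation}
with $\Lambda^n=F'(D^n)H^n$ and $\alpha^n=-F'a^n+\frac12F''(|H^n|^2-|G^n|^2)$. By \eqref{aG},
$$\alpha^n\ge-C\Gamma-K|\Lambda^n|+\frac{1-\eps}2\Big(\frac p{V^n}+c\Big)|\Lambda^n|^2 .$$
The part containing $c$ absorbs $K|\Lambda^n|$ up to a constant. Therefore
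\begin{equation}\label{alpha}
\alpha^n\ge\frac{(1-\eps)p}2\,\frac{|\Lambda^n|^2}{V^n}-C\Gamma .
\end{equation}
Now $\E\int_0^s\alpha^n\le1$ for $s<T$. With \eqref{aG} and \eqref{Gamma} this gives
\begin{equation}\label{energy}
\sup_{n\le\infty}\E\int_0^T\frac{|H^n|^2+|G^n|^2}{(1+D^n)^{2+q}}\,dt<\infty .
\end{equation}

For $n=\infty$ it follows that $\alpha$ is integrable on $\Omega\times[0,T]$, and that the two stochastic integrands in \eqref{dV} are square integrable there. So $V_t$ converges a.s.\ as $t\to T$. As $Y^0_t\to0$, the limit $Y_{T-}\in[\xi,+\infty]$ exists. It is measurable for $\cF^W_T\vee\cF^B_{t,T}$ for every $t<T$. Blumenthal's zero--one law, applied for fixed $W$, shows that it is $\cF^W_T$-measurable.

\subsection{The limit is $\xi$ or $+\infty$}

No stopping times are available for the family $(\cF_t)$, so we localize with a function of the solution itself. Let $\chi\in C_c^2(\R)$ be non negative and vanish on $[M,+\infty]$. The drift of $\chi(D)D^n$ is
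$$-\chi(D)a^n-\chi'(D)D^na+\tfrac12\chi''(D)D^n(|H|^2-|G|^2)+\chi'(D)(H\cdot H^n-G\cdot G^n).$$
It vanishes unless $D\le M$, and in that case $D^n\le M$ too. Put $\Theta^n=(1+|H^n|+|G^n|)\ind_{D^n\le M}$. The drift is bounded in absolute value by $C(\Gamma+\Theta^2+\Theta\,\Theta^n)$, with $C$ independent of $n$.

By \eqref{energy}, the $\Theta^n$, $n\le\infty$, are bounded in $L^2(\Omega\times[0,T])$. The Cauchy--Schwarz inequality therefore gives a function $\omega$, independent of $n$, with $\omega(t)\to0$ as $t\to T$ and
$$\big|\E[\chi(D_s)D^n_s]-\E[\chi(D_t)D^n_t]\big|\le\omega(t),\qquad t<s<T .$$
The variables in brackets are bounded by $M\sup\chi$. Let $s\to T$, then $n\to\infty$, then $t\to T$. We obtain
$$\E[\chi(Y_{T-})\,\xi]=\E[\chi(Y_{T-})\,Y_{T-}].$$
Since $Y_{T-}\ge\xi$ and $\chi$ is arbitrary, $Y_{T-}=\xi$ a.s.\ on $\{Y_{T-}<\infty\}$. \qed

\section{Continuity at time $T$}\label{sec:cont}

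\subsection{Proof of Theorem \ref{thm:criterion}}

Call $\eta$ \emph{admissible} if it is $\cF^W$-adapted and absolutely continuous on $[0,T]$, takes values in $[0,1]$, and satisfies $\E\int_0^T|\dot\eta|^p<\infty$. Write $\E_t=\E[\,\cdot\,|\cF^W_t]$.

\begin{lem}\label{lem:trace}
An $\cF^W_T$-measurable $\zeta\in[0,1]$ satisfies $[\zeta]_q<\infty$ if and only if $\zeta=\eta_T$ for some admissible $\eta$.
\end{lem}

\begin{proof}
If $\zeta=\eta_T$, then $\|\zeta-\E_t\zeta\|_p\le2\|\eta_T-\eta_t\|_p\le2\int_t^T\|\dot\eta_s\|_p\,ds$. Hardy's inequality gives $[\zeta]_q<\infty$.

Conversely, let $M_j=\E_{t_j}\zeta$. Set $\eta=M_0$ on $[0,t_1]$. For $j\ge1$, let $\eta$ go affinely from $M_{j-1}$ to $M_j$ on $[t_j,t_{j+1}]$. This process is adapted, it tends to $\zeta$, and
$$\E\int_0^T|\dot\eta|^p\le C\sum_{j\ge1}2^{j(p-1)}\|M_j-M_{j-1}\|_p^p .$$
For $j\ge2$ and $t\in[t_{j-2},t_{j-1}]$ we have $M_j-M_{j-1}=(\E_{t_j}-\E_{t_{j-1}})(\zeta-\E_t\zeta)$. Thus $\|M_j-M_{j-1}\|_p\le2\|\zeta-\E_t\zeta\|_p$, and the series is at most $C(1+[\zeta]_q)$.
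\end{proof}

\emph{Sufficiency.} Let $[\zeta]_q<\infty$ and $\E[\xi\zeta^p]<\infty$, and choose $\eta$ by Lemma \ref{lem:trace}. Lemma \ref{lem:weight} with $r=1$ and $s=T$ bounds $\E[\eta_t^p\jb{Y^n_t}]$ uniformly in $n$ and $t$. Applying Fatou's lemma twice gives $\E[\zeta^pY_{T-}]<\infty$. So $Y_{T-}$ is finite on $\{\zeta>0\}$, and it equals $\xi$ there by Theorem \ref{thm:limit}. An essential union is a countable union, which proves the first assertion.

\medskip
\emph{Necessity.} Suppose that $g$ does not depend on $z$, so that we can take $\eps=0$. We construct one $\zeta$ which is positive on all of $\{Y_{T-}<\infty\}$.

Denote by a bar the integration over $B$, that is, the conditional expectation given $\cF^W_T$. It maps $\cF_t$-measurable variables to $\cF^W_t$-measurable ones, and it annihilates backward integrals. From \eqref{dV},
$$d\overline V=\overline\alpha\,dt+\overline\Lambda\,dW .$$
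The Cauchy--Schwarz inequality gives $|\overline\Lambda|^2\le\overline V\cdot\overline{|\Lambda|^2/V}$. Hence, by \eqref{alpha} and \eqref{Gamma},
$$\overline\alpha\ge\frac p2\,\frac{|\overline\Lambda|^2}{\overline V}-C_0 .$$
By bounded convergence, $\overline V$ is continuous and positive on $[0,T)$ and tends to $\overline{F(Y_{T-})}$. This limit equals $F(Y_{T-})$, since $Y_{T-}$ is $\cF^W_T$-measurable.

Put $R=\overline V^{\,-1/q}$. Then $R_0$ is a finite constant, $R_t\to\ell(Y_{T-})$, and the drift of $R$ is
$$-\frac1q\,\overline V^{\,-p}\Big(\overline\alpha-\frac p2\frac{|\overline\Lambda|^2}{\overline V}\Big)\le\frac{C_0}q\,R^{1+q}.$$
Let $\kappa=1+C_0/q$ and
$$\eta_t=\exp\Big(-\frac\kappa p\int_0^tR_s^q\,ds\Big),\qquad\zeta=\eta_T .$$
The process $\eta_t^pR_t+\int_0^t\eta_s^pR_s^{1+q}ds$ is a non negative local supermartingale on $[0,T)$. Fatou's lemma gives
$$\E\Big[\zeta^p\ell(Y_{T-})+\int_0^T\eta_s^pR_s^{1+q}ds\Big]\le R_0 .$$
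As $pq=1+q$, we have $|\dot\eta|^p=(\kappa/p)^p\eta^pR^{1+q}$. So $\eta$ is admissible and $[\zeta]_q<\infty$. Also $\E[\xi\zeta^p]\le R_0$. On $\{Y_{T-}<\infty\}$ the path of $R$ is bounded, so $\zeta>0$. Therefore $\{Y_{T-}<\infty\}\subset\cR_q(\xi)$.

The equivalence of conditions 2 and 3 follows. Finally, any solution dominates $Y$, which forces $Y_{T-}=\xi$. So conditions 1 and 2 are equivalent. \qed

\subsection{Proof of Theorem \ref{thm:paths}}

Let $X^{[t]}$ be the path $X$ stopped at $t$. Put $\Delta_j=\|X^{[t_{j+1}]}-X^{[t_j]}\|_\infty$ and $\delta_j=2^{-\alpha j/2}$. By \eqref{holderX}, $\prb(\Delta_j>\delta_j)\le C_r2^{-\alpha rj/2}$ for every $r$. Define
$$E_k=\Big\{\mathrm{dist}(X^{[t_k]},U^c)>\sum_{j\ge k}\delta_j\Big\}\cap\bigcap_{j\ge k}\{\Delta_j\le\delta_j\}.$$
Then $E_k\subset\{X\in U\}$, so $\E[\xi\ind_{E_k}]<\infty$. Since $U$ is open, the Borel--Cantelli lemma gives $\bigcup_kE_k=\{X\in U\}$ a.s.

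Let $i\ge k$ and $t\in[t_i,t_{i+1}]$. Removing the conditions with $j\ge i$ from $E_k$ gives an event $E'\in\cF^W_{t}$. Hence
$$\E|\ind_{E_k}-\E_t\ind_{E_k}|^p\le2^p\,\prb(E'\setminus E_k)\le C_r2^{-\alpha ri/2}.$$
Choosing $r$ large gives $[\ind_{E_k}]_q<\infty$. Thus $\{X\in U\}\subset\cR_q(\xi)$.

In each of the three cases, $\{\xi<\infty\}$ is a countable union of such events. In case 1 take $U=\{w:w(T)\in O\}$, with $O$ an open ball whose closure lies in $\{h<\infty\}$. In case 2 take $U=\{\Phi<n\}$. In case 3 take the set of paths which stay in the open set on $[0,T]$. \qed

\subsection{Proof of Proposition \ref{prop:noise}}

Fix $\theta\in(1-\beta^2,1)$. For $k\ge1$ let $N_k=(q(T-t_k))^{-1/q}=c\,2^{k/q}$. Choose $s_k\in(t_{k-1},t_k)$ so that $\delta_k=t_k-s_k$ satisfies $\delta_kN_k^{1+q}\le1$. Define $a_k>0$ by $e^{-a_k^2/2}=2^{-\theta k/q}$, and set
$$A_k=\{W_{t_k}-W_{s_k}>a_k\sqrt{\delta_k}\},\qquad A=\bigcup_kA_k .$$
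The $A_k$ are independent and $\prb(A_k)\asymp k^{-1/2}2^{-\theta k/q}$. Hence $0<\prb(A)<1$.

\emph{The case $g=0$.} Comparison with the ordinary differential equation gives $0\le Y\le N_k$ on $[0,t_k]$, and $Y_{t_k}=N_k$ on $A_k$. Therefore
$$Y_{s_k}=\E_{s_k}\Big[Y_{t_k}-\int_{s_k}^{t_k}Y^{1+q}dt\Big]\ge N_k\prb(A_k)-1\longrightarrow+\infty .$$

\emph{The case $g=\beta z$.} Fix $n$, and let $Y^{(k)}\ge0$ be the solution with terminal value $n\ind_{A_k}$. The coefficient $g$ is linear and $y^{1+q}$ is superadditive on $\R_+$. Lemma \ref{lem:apriori} therefore shows that $\sum_{k\le J}Y^{(k)}$ dominates the solution with terminal value $n\ind_{A_1\cup\dots\cup A_J}$. Letting $J\to\infty$ gives $Y^n\le\sum_kY^{(k)}$.

For $t\ge t_k$ we have $Y^{(k)}_t=\ind_{A_k}(n^{-q}+q(T-t))^{-1/q}$. Let $\mu=a_k/((1-\beta^2)\sqrt{\delta_k})$, and consider on $[s_k,t_k]$ the process
$$N_k\exp\Big(\mu\big(W_t-W_{s_k}-a_k\sqrt{\delta_k}\big)+\mu\beta(B_{t_k}-B_t)+\tfrac12\mu^2(1-\beta^2)(t_k-t)\Big),$$
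extended as a constant to $[0,s_k]$. By It\^o's formula it solves the equation with $f=0$ and $g=\beta z$. It dominates $Y^{(k)}$ at time $t_k$, hence also at earlier times. Its value on $[0,s_k]$ is
$$P_k=N_k\exp\Big(\frac{-a_k^2/2+\beta a_kb_k}{1-\beta^2}\Big),\qquad b_k=\frac{B_{t_k}-B_{s_k}}{\sqrt{\delta_k}} .$$
Almost surely $a_kb_k=O(\sqrt{k\log k})$. Since $\theta>1-\beta^2$, the series $\sum P_k$ converges a.s. On $A^c$ we obtain $0\le Y_{t_j}\le\sum_{k>j}P_k\to0$. So $Y_{T-}=\xi$. \qed

\section{The terminal condition of the SPDE}\label{sec:spde}

\subsection{Weak solution and weak limit}\label{sec:weak}

Let $u^n$ be the field associated with $h\wedge n$, so that $u^n\uparrow u$, and let $w=\jb x^{-d-1}$. We use the following facts from \cite[Proposition 1]{MPP} and \cite[Theorem 3.1 and Proposition 5.1]{BM}. The fields $u^n$ and $\sigma^*\nabla u^n$ belong to $L^2(d\prb\,dt\,w\,dx)$, and
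$$Y^{n,t,x}_s=u^n(s,X^{t,x}_s),\qquad Z^{n,t,x}_s=(\sigma^*\nabla u^n)(s,X^{t,x}_s)\quad\text{a.e.}$$
For $\varphi\ge0$ we have $\int\E\varphi(X^{t,x}_s)\,w\,dx\asymp\int\varphi\,w\,dx$. Finally, for $\phi\in C_c^\infty$ and $t\le s\le T$,
\begin{equation}\label{weak}
(u^n(t),\phi)=(u^n(s),\phi)+\int_t^s\big[(u^n,\ope^*\phi)+(f(u^n),\phi)\big]d\tau+\int_t^s\big(g(\tau,\cdot,u^n,\sigma^*\nabla u^n),\phi\big)\dB_\tau .
\end{equation}
The same holds for time-dependent test functions, with the usual extra term.

\emph{Proof of Theorem \ref{thm:spde}, part 1.} Fix $s<T$. The bound \eqref{flat} is uniform in $x$, so $u^n\to u$ in every $L^r(d\prb\,dt\,w\,dx)$ on $[0,s]$. By Lemma \ref{lem:apriori}, $Z^{n,0,x}$ converges in $L^2(\Omega\times[0,s])$, with a bound uniform in $n$ and $x$. The equivalence of norms shows that $\sigma^*\nabla u^n$ converges in $L^2(d\prb\,dt\,w\,dx)$. We can thus pass to the limit in the weak formulation. \qed

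\medskip
\emph{Proof of part 2.} If $\phi\ge0$ and $(h,\phi)=+\infty$, the claim follows from $u\ge u^n$ and \eqref{weak}.

Now let $\phi$ be supported in $\cO$. Choose $\psi\in C_c^\infty(\cO)$ with values in $[0,1]$, equal to $1$ on the support of $\phi$. Let $\varphi=\psi^k$ with an integer $k\ge2p$, so that $|\ope^*\varphi|\le C\psi^{k-2}$. For $v^n=u^n-u^0\ge0$ we have $f(u^0)-f(u^n)\ge2^{-q}(v^n)^{1+q}$. Taking expectations in \eqref{weak} gives
$$2^{-q}\,\E\int_0^T\big((v^n)^{1+q},\varphi\big)dt\le(h,\varphi)+C\,\E\int_0^T(v^n,\psi^{k-2})\,dt .$$
By Young's inequality, $v\psi^{k-2}\le\delta v^{1+q}\psi^k+C_\delta\ind_{\psi>0}$ for every $\delta>0$. So both sides are bounded in $n$, and $\E\int_0^T(u-u^0,\psi^{k-2})\,dt<\infty$. By dominated convergence,
$$I_n=(h-h\wedge n,\varphi)+C\int_0^T(u-u^n,\psi^{k-2})\,dt\longrightarrow0\quad\text{in }L^1(\Omega).$$

For $n'\ge n$, \eqref{weak} and the monotonicity of $f$ give
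$$0\le(u^{n'}(t)-u^n(t),\varphi)\le I_n+M_t,$$
where $M$ is a continuous backward martingale for $(\cF^B_{t,T})$ with $M_T=0$. Optional stopping in reversed time yields
$$\lambda\,\prb\Big(\sup_{t\le T}\,(u^{n'}(t)-u^n(t),\varphi)>\lambda\Big)\le\E I_n .$$
Since $|\phi|\le C\varphi$, the continuous processes $(u^n(\cdot),\phi)$ converge uniformly on $[0,T]$ in probability. Their limit is continuous on $[0,T]$. It is a version of $(u(\cdot),\phi)$ on $[0,T)$, and it equals $(h,\phi)$ at $T$. \qed

\subsection{Pointwise limit}

We now assume \eqref{holderg}. For $s\le T$ and a Lipschitz function $\psi$, let $U^{s,\psi}(t,x)$ be the value at time $t$ of the solution on $[t,s]$ with terminal value $\psi(X^{t,x}_s)$. It is $\cF^B_{t,s}$-measurable. Let $Q_k$ be the closed unit cube centred at $k\in\mathbb Z^d$.

\begin{lem}\label{lem:holder}
Let $L=1+|\psi(0)|+\mathrm{Lip}(\psi)$. The field $U=U^{s,\psi}$ has a continuous version on $[0,s]\times\R^d$. For every $r$, its H\"older seminorm of order $\gamma/4$ on $[0,s]\times Q_k$ has $L^r$ norm at most $C_r(L\jb k)^{2+q}$. Moreover, the solution started from $(t,x)$ equals $U(t',X^{t,x}_{t'})$ a.s.\ at each time $t'\in[t,s]$.
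\end{lem}

\begin{proof}
Let $t\le t'\le s$ and $x,x'\in Q_k$, and put $\delta=|t-t'|^{1/2}+|x-x'|$. Denote by $(X,Y,Z)$ and $(X',Y',Z')$ the solutions started from $(t,x)$ and $(t',x')$. By Lemma \ref{lem:apriori}, both backward components have $\cE^r$ norm at most $C_rL\jb k$. We also have the classical bound $\|\sup_{[t',s]}|X-X'|\|_r\le C_r\jb k\delta$.

Apply Lemma \ref{lem:apriori} to $Y-Y'$ on $[t',s]$, with $\nu=C|X-X'|^\gamma(1+|Y|+|Z|)$. Writing $y=U(t',x')$ and using H\"older's inequality, we get
$$\|Y_{t'}-y\|_r\le C_rL\jb k^2\delta^\gamma .$$
The variable $y$ is $\cF_\tau$-measurable for all $\tau\le t'$. So the lemma also applies to $Y-y$ on $[t,t']$, with $\nu=C\jb y^{1+q}$. This gives
$$\|U(t,x)-U(t',x')\|_r\le C_r\|Y_{t'}-y\|_r+C_r(t'-t)^{1/2}(L\jb k)^{1+q}\le C_r(L\jb k)^{2+q}\delta^\gamma .$$
Kolmogorov's criterion, with $r$ large, proves the first two assertions.

If $x'$ is an $\cF^W_{t'}$-measurable variable with finitely many values, uniqueness gives $Y'_{t'}=U(t',x')$. Let such variables tend to $X_{t'}$ in every $L^r$. The same application of Lemma \ref{lem:apriori} on $[t',s]$, together with the continuity of $U$, proves the last assertion.
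\end{proof}

The upper bound on $u$ is propagated backward through the intervals $[t_{j-1},t_j]$. On the $j$-th interval the solution is only of order $2^{j/q}$, while a displacement of size $2^{-j/4}$ has probability smaller than any power of $2^{-j}$.

\begin{lem}\label{lem:barrier}
Suppose that $h\le M$ on the open ball $B(x_0,2\rho)$, and put $c_j=M+2^{-j/4}$. There are increasing events $E_i$ with $\prb(\bigcup_iE_i)=1$ such that, for each $i\ge1$ and $(t,x)\in[t_{i-1},t_i)\times B(x_0,\rho)$,
$$u(t,x)\le c_{i-1}\quad\text{a.s.\ on }E_i .$$
\end{lem}

\begin{proof}
\emph{Step 1: barriers.} Let $O_l=B(x_0,\rho(2-2^{-l/8}))$ and $N_j=2^{jp}$. Choose $\chi_j$ with values in $[0,1]$, equal to $0$ on $O_{2j}$ and to $1$ outside $O_{2j+1}$, with Lipschitz constant at most $C2^{j/4}$. Put
$$\psi_j(x)=c_j+N_j\jb x\chi_j(x).$$
The constant $L$ of Lemma \ref{lem:holder} for $\psi_j$ is at most $C2^{j(p+1)}$. Let $A_j\in\cF^B_{t_{j-1},T}$ be the event that, for both $s=t_j$ and $s=T$, the field $U=U^{s,\psi_j}$ satisfies
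\begin{itemize}
\item[(a)] $U\le c_{j-1}$ on $[t_{j-1},t_j]\times O_{2j-1}$;
\item[(b)] $U(t_{j-1},x)\le N_{j-1}\jb x$ for all $x\in\R^d$.
\end{itemize}
On $A_j$ we have $U(t_{j-1},\cdot)\le\psi_{j-1}$ everywhere. This follows from (a) on $O_{2j-1}$, and from (b) outside $O_{2j-1}$, where $\chi_{j-1}=1$.

\emph{Step 2: $\sum_j\prb(A_j^c)<\infty$.} Let $(t,x)\in[t_{j-1},t_j]\times O_{2j-1}$. Then $\psi_j(X^{t,x}_s)=c_j$ unless $|X^{t,x}_s-x|\ge c2^{-j/4}$. Since $\|X^{t,x}_s-x\|_r\le C_r2^{-j/2}$ for every $r$, we get $\|\psi_j(X^{t,x}_s)-c_j\|_r\le C_r2^{-j}$. Apply Lemma \ref{lem:apriori} to the solution minus $c_j$, with $\nu$ constant. This gives
\begin{equation}\label{ma}
\|(U(t,x)-c_j)^+\|_r\le C_r2^{-j/2}.
\end{equation}
For all $x\in\R^d$, \eqref{flat} gives
\begin{equation}\label{mb}
\|U(t_{j-1},x)\|_r\le C_r2^{j/q}=C_r2^{-j}N_j .
\end{equation}

Fix $k\in\mathbb Z^d$, and let $\lambda=2^j\jb k$ and $\kappa=(p+1)(2+q)$. By Lemma \ref{lem:holder}, outside an event of probability $C_r\lambda^{-r}$, the H\"older seminorm of $U$ on $[0,s]\times Q_k$ is at most $\lambda^{\kappa+1}$. Take nets of mesh $\lambda^{-4(\kappa+2)/\gamma}$ in the sets
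$$[t_{j-1},t_j]\times(O_{2j-1}\cap Q_k)\qquad\text{and}\qquad\{t_{j-1}\}\times Q_k .$$
They have at most $C\lambda^{\kappa'}$ points, with $\kappa'$ independent of $r$. Outside the exceptional event, every value of $U$ on these sets is within $\lambda^{-1}\le2^{-j}$ of its value at a point of the net.

For large $j$, a failure of (a) in $Q_k$ thus forces $U-c_j\ge c2^{-j/4}$ at some point of the first net. By \eqref{ma}, each point has probability at most $C_r2^{-jr/4}\le C_r\lambda^{-r/4}$; here only the finitely many cubes meeting $B(x_0,2\rho)$ matter. A failure of (b) in $Q_k$ forces $U\ge cN_j\jb k$ at some point of the second net. By \eqref{mb}, each point has probability at most $C_r\lambda^{-r}$. Therefore, for large $j$,
$$\prb(A_j^c)\le C_r\sum_{k\in\mathbb Z^d}(2^j\jb k)^{\kappa'-r/4}.$$
This is summable in $j$ if $r$ is large. By the Borel--Cantelli lemma, the events $E_i=\bigcap_{j\ge i}A_j\in\cF^B_{t_{i-1},T}$ increase to an event of probability one.

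\emph{Step 3: backward induction.} Fix $n$ and $(t,x)\in[t_{i-1},t_i)\times B(x_0,\rho)$. Write $X=X^{t,x}$ and $Y^n=Y^{n,t,x}$. Choose $J>i$ with $N_J\ge n$, so that $h\wedge n\le\psi_J$. We claim that for $i\le j\le J-1$,
\begin{equation}\label{induc}
Y^n_{t_j}\le\psi_j(X_{t_j})\quad\text{a.s.\ on }E_{j+1}.
\end{equation}
By comparison and Lemma \ref{lem:holder}, $Y^n_{t_{J-1}}\le U^{T,\psi_J}(t_{J-1},X_{t_{J-1}})$. Step 1 then gives \eqref{induc} for $j=J-1$.

Suppose that \eqref{induc} holds for some $j$. Since $E_{j+1}\in\cF^B_{t_j,T}$, local comparison gives
$$Y^n_\tau\le U^{t_j,\psi_j}(\tau,X_\tau)\quad\text{a.s.\ on }E_{j+1},\qquad t\le\tau\le t_j .$$
If $j>i$, take $\tau=t_{j-1}$ and use Step 1 to obtain \eqref{induc} for $j-1$. If $j=i$, take $\tau=t$ and use (a) to obtain $u^n(t,x)\le c_{i-1}$ a.s.\ on $E_i$. The events $E_i$ do not depend on $n$, so we can let $n\to\infty$.
\end{proof}

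\emph{Proof of Theorem \ref{thm:spde}, part 3.} Choose bounded Lipschitz functions $0\le\varphi_l\le h$ with $\sup_l\varphi_l=h_*$. Put $\underline u=\sup_lU^{T,\varphi_l}$. Each field $U^{T,\varphi_l}$ is continuous up to time $T$. So a.s., for all $x_0$, the lower limit of $\underline u$ at $(T,x_0)$ is at least $h_*(x_0)$.

Apply Lemma \ref{lem:barrier} to all rational triples $(x_0,\rho,M)$ which satisfy its hypothesis. Let $\overline u(t,x)$ be the infimum of the resulting bounds $c_{i-1}$ that apply at $(\omega,t,x)$, with $\inf\emptyset=+\infty$. Then a.s., for all $x_0$, the upper limit of $\overline u$ at $(T,x_0)$ is at most $h^*(x_0)$.

For each $(t,x)$ we have $\underline u\le u\le\overline u$ a.s. Hence a.s.\ $\underline u\le\overline u$ at all rational points. This extends to all points, because each $U^{T,\varphi_l}$ is continuous and each upper bound is constant on a cylinder in which rational points are dense. The field $(u\vee\underline u)\wedge\overline u$ is the required modification. \qed

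\subsection{Proof of Proposition \ref{prop:rough}}

Take $d=2$, $m=1$, $b=0$, $\sigma=\mathrm{diag}(1,0)$ and $h(x)=x_1^+/(2-x_1)^+$. Let $(\beta_k)$ be a sequence in which every $\{-\frac12,\frac12\}$-valued step function on a dyadic partition of $[0,T]$ occurs infinitely often. Define
$$g(t,x,y,z)=\beta_k(t)\,z_1\quad\text{for }\tfrac1{k+1}<x_2\le\tfrac1k,$$
and $g=0$ for other values of $x_2$.

Let $h_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $h_0(x_1)\le h(x)$. Let $v$ be the bounded classical solution of
$$\partial_tv+\tfrac38\,\partial^2_{x}v=v^{1+q},\qquad v(T,\cdot)=h_0 .$$
For $x$ in the $k$-th strip, It\^o's formula shows that $v\big(s,x_1+W^1_s-W^1_t+\int_s^T\beta_k\dB\big)$ solves the BDSDE with terminal function $h_0$. By comparison,
$$u(t,x)\ge v\Big(t,\,x_1+\int_t^T\beta_k(s)\dB_s\Big)\quad\text{a.s.}$$

The path of $B$ has infinite variation on $[t,T]$, so $\limsup_k\int_t^T\beta_k\dB=+\infty$ a.s. Moreover $v(t,y)\to(1+q(T-t))^{-1/q}$ as $y\to+\infty$, by stability with respect to the terminal value. Thus, for any modification of $u$, a.s.\ for all rational $t<T$,
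$$\limsup_{k\to\infty}u\big(t,(0,1/k)\big)\ge(1+q(T-t))^{-1/q}.$$
Letting $t\to T$ completes the proof. \qed

\end{document}
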